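# Noisy bounded confidence models with no-flux boundary conditions: classification of stationary states and the phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary states of the mean-field noisy Hegselmann–Krause model on an interval with no-flux boundary conditions. For every confidence bound $R$ and noise strength $\sigma$, each stationary state is symmetric and unimodal, and every solution converges to one of them. Polarised profiles are therefore always transient. As $\sigma$ varies, the stationary states form one analytic curve, whose slope determines their stability. There is no phase transition for $R\ge5/9$, and there is a first-order one for $R\le1/11$. For small $R$ we prove that the curve is exactly S-shaped, and we find sharp asymptotics for its two folds and its unique transition point.

*Keywords:* bounded confidence, McKean–Vlasov equation, no-flux boundary conditions, exact multiplicity, phase transitions.

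## 1 Introduction and Previous Work

In bounded confidence models, such as that of Hegselmann and Krause [14], an individual responds only to opinions within a distance $R$ of their own. With noise of strength $\sigma$ and a large population, the density of opinions solves a non-local Fokker–Planck equation [11, 18]. The basic question is whether it ends in consensus, in several clusters, or in disorder.

The rigorous theory has concentrated on periodic opinion spaces, where the uniform density is stationary. Its linear stability was studied in [11, 18], and an even periodic model with radicals in [16]. Building on [6], Carrillo, Gvalani, Pavliotis and Schlichting [4] proved that a periodic Hegselmann–Krause model has a discontinuous transition for small $R$. Mun and Rosenzweig [17] found the radius at which that transition becomes continuous. Gerber et al. [12] proved that global minimisers on the circle are uniform or have a single cluster. These results describe minimisers and local branches, and do not count the stationary states in the ordered regime.

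Goddard, Gooding, Pavliotis and Short [13] showed numerically that no-flux boundary conditions are a better model and give different dynamics. They observed sudden switches between flat and peaked profiles, and final-time profiles with two and three clusters. They left the existence of a phase transition and the stability of the stationary states for later work. The difficulty is that the boundary condition is non-linear and non-local, and the uniform density is no longer stationary. To our knowledge, both problems have remained open.

We prove the following.

* For all $R$ and $\sigma$, every stationary state is symmetric and strictly unimodal (Theorem 1).
* For each $R$, the stationary states form one analytic curve, and each has at most one unstable direction (Theorem 4). Every solution converges to a stationary state (Theorem 7).
* For each $R$, either the stationary state is unique for all $\sigma$, or there is a first-order transition. The former holds for $R\ge5/9$ and the latter for $R\le1/11$ (Theorem 8).
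* For small $R$ there are exactly three stationary states when $\sigma_-<\sigma<\sigma_+$, and exactly one outside $[\sigma_-,\sigma_+]$. There is a single transition point $\sigma_c$, and (Theorem 9)
$$\sigma_-^2\sim\frac43R^3,\qquad \sigma_c^2\sim\frac{R^2}{2\log(1/R)},\qquad \sigma_+^2\sim\frac{R^2}{\log(1/R)}.$$

Several of our tools are classical. Theorem 1 uses moving planes in the forms of [3, 7]; related symmetry results for aggregation equations in the whole space are in [5, 10]. Lemma 2 is a direct version of a principle from total positivity [15], applied to solitary waves in [1]. The convexity argument in Theorem 4 comes from the Gelfand problem [9]. One of the folds is governed by a critical point of the Eisenstein series $E_2$. Such points were classified in [8], and we prove the one sign that we need.

Section 2 sets up the model and Section 3 develops the two main tools. Section 4 classifies the stationary states, and Section 5 treats phase transitions. Section 6 lists what remains open.

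## 2 Model

### 2.1 Dynamics and Boundary Conditions

Let $K_R(x)=\frac12(R^2-x^2)_+$, and extend densities by zero outside $[0,1]$. The no-flux model of [13] is
$$\partial_t\rho=-\partial_xj,\qquad j=\rho\,\partial_x(K_R*\rho)-\frac{\sigma^2}{2}\partial_x\rho,\qquad j(0,t)=j(1,t)=0. \tag{1}$$
Radicals are included by replacing $K_R*\rho$ with $K_R*(\rho+\nu)$, where $\nu$ is a fixed finite positive measure. They appear only in Theorem 1.

The kernel $K_R$ generates the drift simulated in [13], whereas [4, 17] use kernels of the form $(r-|x|)_+^2$. Theorems 1 and 4 hold for those too, with different constants in the proofs. They need only a Lipschitz, even, log-concave kernel that decreases strictly in $|x|$ on its support.

### 2.2 Free Energy and Order Parameter

The free energy and the order parameter of [18] are
$$\mathcal F[\rho]=\frac{\sigma^2}{2}\int\rho\log\rho-\frac12\int\rho\,K_R*\rho,\qquad Q[\rho]=\iint_{|x-y|\le R}\rho(x)\rho(y)\,dx\,dy.$$
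A *stationary state* is a probability density with $j\equiv0$. By the direct method, as in [6], $\mathcal F$ has a global minimiser, and every minimiser is stationary. We say that there is a *first-order transition* at $\sigma$ if $\mathcal F$ has two global minimisers with different interaction energies.

### 2.3 Stationary States

We measure opinions from the centre in units of $R$, and set
$$\ell=2L=\frac1R,\quad I=[-L,L],\quad K=K_1,\quad m=\frac{2R^2}{\sigma^2},\quad n(x)=mR\,\rho\big(\tfrac12+Rx\big).$$
Stationary states correspond to solutions of
$$n=ze^{V}\ \text{on } I,\qquad n=0\ \text{off } I,\qquad V=K*n, \tag{2}$$
with a constant $z>0$ and $\int n=m$. Such solutions are $C^1$ on $I$. The noise now enters only through the mass $m$. At a stationary state,
$$\Phi:=\frac{2}{\sigma^2}\mathcal F=\log\frac{z\ell}{m}+\frac1{2m}\int nV. \tag{3}$$

The second variation of $\mathcal F$ is a positive multiple of
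$$H(f)=\int_I\frac{f^2}{n}-\int_I f\,K*f,\qquad f\in L^2(I),$$
restricted to $X_0=\{f:\int f=0\}$. We also write $H$ for the associated bilinear form. A state is *stable* if $H$ is positive definite on $X_0$. Its *index* is the number of negative directions of $H$ in $X_0$.

Up to a change of time scale, the linearisation of (1) is $\partial_tf=\partial_x\big(n\,\partial_x(f/n-K*f)\big)$, with zero flux at the ends. This is the gradient flow of $H/2$ in a weighted $H^{-1}$ norm, so the index counts its growing modes.

## 3 Analytical Methods

### 3.1 Moving Planes

**Theorem 1.** *Let $R,\sigma>0$. Without radicals, every stationary state is symmetric about $1/2$ and strictly decreasing on $[1/2,1]$. With radicals supported in $[y_-,y_+]$, every stationary state is strictly increasing on $[0,\min(y_-,\frac12)]$ and strictly decreasing on $[\max(y_+,\frac12),1]$.*

*Proof.* Use the scaled variables, with the potential of the radicals included in $V$. Let $a_0\ge0$ be the image of $\max(y_+,\frac12)$, or $a_0=0$ without radicals. For $a_0<a<x<L$, put $D_a(x)=V(2a-x)-V(x)$. The radicals contribute a non-negative amount to $D_a$, so
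$$D_a(x)\ge\int_a^\infty\big[K(x-y)-K(x+y-2a)\big]\,\big[n(2a-y)-n(y)\big]\,dy.$$
The first bracket lies in $[0,\frac12]$ and is positive when $|x-y|<1$. For $y<L$, the second bracket equals $c(y)D_a(y)$ with $0<c\le\|n\|_\infty$. For $y>L$ it is non-negative, and it is positive on $(L,L+2a)$.

Call $a$ *good* if $D_a\ge0$ on $(a,L)$. The inequality has two consequences.

(i) If $a$ is good, then $D_a>0$ within distance $1$ of $L$. Repeating the argument gives $D_a>0$ on $(a,L)$.

(ii) The negative part satisfies $\|D_a^-\|_\infty\le\frac12\|n\|_\infty\,|\{D_a<0\}|\,\|D_a^-\|_\infty$. Hence $a$ is good whenever $|\{D_a<0\}|<2/\|n\|_\infty$.

The good set is closed in $(a_0,L)$, and by (ii) it contains all $a$ near $L$. It is also open. Indeed, if $a$ is good and $a'$ is close to $a$, then (i) and continuity confine $\{D_{a'}<0\}$ to small neighbourhoods of $a$ and $L$, so (ii) applies. Thus every $a$ is good.

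For $a_0\le x_1<x_2<L$, taking $a=(x_1+x_2)/2$ in (i) gives $V(x_1)>V(x_2)$. Reflection gives the statement on the left. Without radicals, letting $a\downarrow0$ gives $V(-x)\ge V(x)$ for $x>0$, and reflection gives equality. ∎

From now on there are no radicals.

### 3.2 The Second Variation

**Lemma 2.** *At every solution of (2), $H(f)+2\big(\int Kf\big)^2>0$ for all non-zero $f\in L^2(I)$.*

*Proof.* Define
$$B(x,y)=\operatorname{sgn}(xy)\,\big[K(x-y)-2K(x)K(y)\big].$$
If $xy>0$, then $K(x-y)\ge K(\max(|x|,|y|))\ge2K(x)K(y)$, and the first inequality is strict when $|x-y|<1$. If $xy<0$, then $2K(x)K(y)\ge K(|x|+|y|)$, because $(1-x^2)(1-y^2)\ge1-(|x|+|y|)^2$. Hence $B\ge0$.

By Theorem 1, $\omega=|n'|=-\operatorname{sgn}(x)n'$ is even. Differentiate (2), integrate by parts, and use $\int\operatorname{sgn}(y)K(y)\omega(y)\,dy=0$. This gives
$$\frac{\omega(x)}{n(x)}=\int_IB(x,y)\omega(y)\,dy+b(x),\qquad b(x)=n(L)\big[K(L-|x|)-K(L+|x|)\big].$$
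Here $b\ge0$, and $b>0$ near $\pm L$. Since $\omega$ vanishes on no interval, this formula shows that $\omega(x)>0$ for $x\ne0$.

Write $f=\operatorname{sgn}(x)\,\omega\,\xi$. Multiplying the formula by $\omega\xi^2$ and integrating, we obtain
$$H(f)+2\Big(\int Kf\Big)^2=\frac12\iint B(x,y)\,\omega(x)\omega(y)\big(\xi(x)-\xi(y)\big)^2+\int b\,\omega\,\xi^2.$$
All the integrals converge, since $\iint B\,\omega(x)\omega(y)\xi(x)^2\le\int f^2/n$. If the right side vanishes, then $\xi$ is constant on each half of $I$ and zero near the ends. Thus $f=0$. ∎

In particular, $H$ is positive on odd functions, and there is no two-dimensional space on which $H\le0$.

The operator $Tw=K*(nw)$ is compact and self-adjoint on $L^2(n\,dx)$, and $H(nw)=\langle w,(1-T)w\rangle$. By the Perron–Frobenius theorem, $\lambda_1=\|T\|$ is a simple eigenvalue with a positive eigenfunction $\phi$. By Lemma 2, *all other eigenvalues are smaller than $1$.*

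**Lemma 3.** *If $L\ge\frac12$, then $S:=\int_{|x|<1/2}x^2n<1$. Moreover, with an absolute constant $C$,*
$$n(x)\le\min\big(12,\ \tfrac32+Cx^{-2}\big)\qquad\text{for }|x|\ge\tfrac12.$$

*Proof.* For the odd function $f=xn\mathbf 1_{|x|<1/2}$ we have $0<H(f)=S-S^2$. Monotonicity then gives $n(\frac12)/12\le S<1$.

Next take $f=\sin(\pi x/r)\mathbf 1_{|x|<r}$ with $2\le r\le L$. Since $\int K=\frac23$ and $\int x^2K=\frac2{15}$,
$$\frac{\|f\|_2^2}{n(r)}>\int f\,K*f\ge\frac23\|f\|_2^2-\frac1{15}\|f'\|_2^2=\frac23\Big(1-\frac{\pi^2}{10r^2}\Big)\|f\|_2^2.$$
The remaining range $\frac12\le|x|<2$ is covered by the bound $12$. ∎

## 4 Stationary States for an Arbitrary Confidence Bound

### 4.1 The Curve of Stationary States

**Theorem 4.** *Fix $R>0$. The solutions of (2) form a single embedded real-analytic curve $s\mapsto(n_s,z(s))$, $s\in\mathbb R$, with $z(s)=z_*e^{-s^2}$. Its mass $m(s)$ has the following properties.*

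1. *$m(-\infty)=0$ and $m(+\infty)=\infty$. Also $\dot m(s)>0$ for $s\le0$, and $m(-s)<m(s)$ for $s>0$.*
2. *If $\dot m>0$, the state is stable. If $\dot m<0$, it has index one. If $\dot m=0$, then $H\ge0$ on $X_0$, with a one-dimensional kernel.*

*Proof. Local structure.* With $u=\log n$ and $\mu=\log z$, the solution set is
$$\mathcal S=\{(u,\mu)\in C(I)\times\mathbb R:\ u-K*(e^u\mathbf 1_I)-\mu=0\}.$$
The linearisation $(w,\gamma)\mapsto(1-T)w-\gamma$ is Fredholm of index one. It is onto if $\lambda_1\ne1$, since $1-T$ is then invertible. It is also onto if $\lambda_1=1$, since $\langle1,\phi\rangle>0$. So $\mathcal S$ is a one-dimensional analytic manifold.

*Compactness.* Let $r=\min(L,\frac14)$ and $m_r=\int_{|x|<r}n$. Theorem 1 gives $m\le Lm_r/r$. Since $K\le\frac12$ everywhere and $K\ge\frac38$ on $[-\frac12,\frac12]$,
$$\frac m\ell e^{-m/2}\le z\le\frac{m_r}{2r}e^{-3m_r/8},\qquad \frac38m_r\le\lambda_1\le\frac m2. \tag{4}$$
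Thus $\mu$ is bounded above. A lower bound on $\mu$ bounds $m$, and hence the Lipschitz norm of $u$. So the sets $\mathcal S\cap\{\mu\ge\mu_0\}$ are compact.

*Connectedness.* It follows that $\mu$ attains a maximum on each component of $\mathcal S$. At any critical point $(u_*,\mu_*)$ of $\mu$, the operator $1-T$ has a kernel, so $\lambda_1=1$. Let $(u,\mu)$ be any other solution and put $d=u-u_*$. Then $d-T(e^d-1)=\mu-\mu_*$, and pairing with $\phi$ gives
$$(\mu_*-\mu)\langle\phi,1\rangle=\langle\phi,\,e^d-1-d\rangle>0. \tag{5}$$
Thus a point with $\lambda_1=1$ is the strict global maximum of $\mu$, and there is only one such point. Hence $\mathcal S$ is connected. It is not a circle, as $\mu$ would then also have a minimum.

By (5) the maximum is non-degenerate. By compactness, $\mu\to-\infty$ at both ends of the curve. Therefore $s=\pm(\mu_*-\mu)^{1/2}$ is a global analytic parameter.

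By (4), $m$ tends to $0$ or to $\infty$ at each end. Every mass is attained, by a minimiser, so both limits occur. Orient the curve so that $m(-\infty)=0$. Then (4) and continuity give $\lambda_1<1$ for $s<0$ and $\lambda_1>1$ for $s>0$.

For $s>0$, the difference $d=u_s-u_{-s}$ satisfies $d=T(e^d-1)\ge Td$, with $T$ taken at $-s$. Since $(1-T)^{-1}=\sum_k T^k$ preserves positivity, $d\ge0$. As $d\not\equiv0$, we get $m(-s)<m(s)$.

*Stability.* From now on write $w=\dot u$ and $\gamma=\dot\mu=-2s$. Then $w$ is even and non-zero, and
$$w=Tw+\gamma,\qquad \dot m=\int nw,\qquad H(nw,f)=\gamma\int f,\qquad H(nw)=\gamma\dot m. \tag{6}$$
For $s<0$, $H$ is positive definite and $\gamma>0$, so $\dot m>0$. At $s=0$, $w$ is a multiple of $\phi$, so $\dot m\ne0$, and hence $\dot m>0$.

Let $s\ge0$. By (6), $nw$ is $H$-orthogonal to $X_0$. If $\dot m\ge0$, then $H(nw)\le0$, and Lemma 2 forces $H(f)>0$ for each $f\in X_0$ that is not a multiple of $nw$. Also $nw\in X_0$ exactly when $\dot m=0$.

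If $\dot m<0$, then $H(nw)>0$ and $L^2=\mathbb R\,nw\oplus X_0$. The single negative direction of $H$ must therefore occur in $X_0$. ∎

Differentiating again gives $\ddot u=T(\ddot u+w^2)+\dot\gamma$. Pairing with $w$ shows that
$$\gamma\,\ddot m=\int nw^3\qquad\text{whenever }\dot m=0. \tag{7}$$
At such points $s>0$, so $\gamma<0$.

### 4.2 Large Confidence Bounds

**Proposition 5.** *If $R\ge5/9$, every stationary state is stable. Hence $\dot m>0$ everywhere.*

*Proof.* Here $L\le0.9$. On $(0,1]^2$, the function $g(x,y)=((x+y)^2-1)_+/(4xy)$ is non-decreasing in each variable. Put $\Sigma=\int_Ix^2n$, let $P$ be the probability measure $2x^2n\,dx/\Sigma$ on $(0,L)$, and set $\Gamma^2=\iint g^2\,dP\,dP$.

Since $n$ decreases, $P$ is stochastically dominated by $3x^2dx/0.9^3$ on $(0,0.9)$. Therefore
$$\Gamma^2\le\frac{9}{16\cdot0.9^6}\int_1^{1.8}(t^2-1)^2(1.8-t)\,dt=\frac{9}{16\cdot0.9^6}\Big(\frac{0.8^4}{3}+\frac{0.8^5}{5}+\frac{0.8^6}{30}\Big)<\frac14.$$

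Now use $K(t)=\frac12(1-t^2)+\frac12(t^2-1)_+$. Lemma 2 gives
$$0<H(xn)=\Sigma-\Sigma^2\Big(1-\iint g\,dP\,dP\Big)\le\Sigma-\tfrac12\Sigma^2,$$
so $\Sigma<2$. For even $f\in X_0$, the quadratic part of $K$ contributes nothing. By the Cauchy–Schwarz inequality,
$$\int f\,K*f=4\int_0^L\!\!\int_0^Lxy\,g(x,y)f(x)f(y)\,dx\,dy\le\Sigma\Gamma\int_I\frac{f^2}{n}.$$
Since $\Sigma\Gamma<1$, $H$ is positive on the even part of $X_0$. It is positive on odd functions, and the two classes are $H$-orthogonal. ∎

### 4.3 Concentrated States

For $L\ge\frac12$, let $M=\int_{|x|<1/2}n$ be the mass of the core.

**Lemma 6.** *As $M\to\infty$, uniformly in $L\ge\frac12$,*
$$z=(1+o(1))\frac{M^{3/2}}{\sqrt{2\pi}}e^{-(M-1)/2},\qquad m=M+(1+o(1))z\ell+o(1), \tag{8}$$
$$\int nV=\tfrac12M^2-M+o(m),\qquad \frac{\dot m}{\dot M}=1+o(1)-\big(\tfrac12+o(1)\big)z\ell. \tag{9}$$
*For a sufficiently large absolute constant $M_0$, the set $\{s:M\ge M_0\}$ is a half-line $[s_0,\infty)$ with $s_0>0$. On this half-line, $\ddot m>0$ at every zero of $\dot m$.*

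*Proof.* Split $n=n_{\rm in}+n_{\rm out}$ at $|x|=\frac12$, and put $\varepsilon=n(\frac12)$ and $U=K*n_{\rm out}$. By Lemma 3, $0\le U\le\frac23\varepsilon\le8$. Moreover
$$V=\tfrac12M(1-x^2)-\tfrac12S+U\quad(|x|\le\tfrac12),\qquad V=U\quad(|x|\ge\tfrac32). \tag{10}$$
Integrating $n=ze^V$ over the core gives $n(0)=O(M^{3/2})$, and then $\varepsilon=O(M^{3/2}e^{-M/8})$. So on the core, $n/M$ equals the centred Gaussian density of variance $1/M$, up to a factor $1+o(1)$. Hence $S\to1$ and $\int x^{2k}n_{\rm in}=O(M^{1-k})$, and (8) follows. The first part of (9) follows from $\int nV=\frac12M^2-MS+O(\varepsilon m)$.

Differentiating (10) in $s$ gives, on the core,
$$w=c-\tfrac12\dot Mx^2+O(\varepsilon\|w\|_\infty),\qquad c=\gamma+\tfrac12(\dot M-\dot S).$$
Let $E=|\dot M|/M+\varepsilon\|w\|_\infty$. Substitution into $\dot M=\int n_{\rm in}w$ and $\dot S=\int x^2n_{\rm in}w$ yields $c=O(E)$ and $\dot S=O(E)$. Thus $\gamma=-\frac12\dot M+O(E)$ and $\int n_{\rm in}|w|=O(ME)$.

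Equation (6) now gives $\|w\|_\infty\le C|\dot M|+CM\varepsilon\|w\|_\infty$. For large $M$ it follows that $\|w\|_\infty\le C|\dot M|$ and $\gamma=-(\frac12+o(1))\dot M$. By (4), $\lambda_1\ge3M/16>1$, so $s>0$, $\gamma<0$ and $\dot M>0$. This proves the half-line statement, since $M\ge m/\ell\to\infty$ as $s\to\infty$.

For $|x|\ge\frac32$ we have $w=\gamma+O(\varepsilon\dot M)$. The region $\frac12\le|x|\le\frac32$ has mass $O(\varepsilon)$, and $\int n_{\rm in}|w|^3=O(\dot M^3/M^2)$. These estimates give the second part of (9), and
$$\dot M^{-3}\int nw^3=o(1)-\big(\tfrac18+o(1)\big)z\ell.$$
At a zero of $\dot m$ we have $z\ell=2+o(1)$. This integral is then negative, so $\ddot m>0$ by (7). ∎

We fix $M_0$ so large that the $o(1)$ terms above are smaller than $1/100$. By (10) and Lemma 3,
$$0\le V\le\tfrac12M_0+8,\qquad m\le\tfrac32\ell+C\qquad\text{for }s\le s_0. \tag{11}$$

### 4.4 Convergence to Equilibrium

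**Theorem 7.** *For all $R,\sigma>0$ there are finitely many stationary states. Every weak solution of (1) starting from a probability density in $L^2$ converges uniformly to one of them. There is an absolute constant $C$ such that the stationary state is unique if $\sigma\ge R$ or $\sigma^2<\frac43R^3/(1+CR)$.*

*Proof.* For the counting statements, Proposition 5 lets us assume $L\ge\frac12$. The analytic function $\dot m$ has no zero in $(-\infty,0]$ and at most one in $[s_0,\infty)$. It therefore has finitely many zeros, and $m$ takes each value finitely often.

If $\sigma\ge R$, then $m\le2$, so $\lambda_1\le1$ and $s\le0$. There $m$ is injective. If $m$ exceeds the bound in (11), then $s>s_0$. By Lemma 6, each value above $m(s_0)$ is taken once on $[s_0,\infty)$.

For convergence, note that the drift in (1) is bounded by $R$. Even reflection turns $\rho$ into a periodic solution of a linear divergence-form equation with bounded drift. The Gaussian and Hölder estimates for such equations [2] show that, for $t\ge1$, $\rho$ is bounded above, bounded away from zero, and uniformly Hölder continuous in $(x,t)$.

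The identity $\frac{d}{dt}\mathcal F=-\int j^2/\rho$ then gives $\int_t^{t+1}\|j\|_2^2\to0$. Any uniform limit of time translates of $\rho$ has zero flux, so the $\omega$-limit set consists of stationary states. This set is non-empty, connected and finite, and hence is a point. ∎

In particular, the profiles with two and three clusters reported in [13] for $R=0.125$ are transients of the PDE. Its solutions end in a single centred peak, however slowly they move.

## 5 Phase Transitions: The Effect of the Confidence Bound

### 5.1 Existence and Non-Existence

**Theorem 8.** *For each $R$, exactly one of the following holds:*

* *the stationary state is unique for every $\sigma$;*
* *there is a first-order transition at some $\sigma$.*

*The first alternative holds for $R\ge5/9$, and the second for $R\le1/11$.*

*Proof.* Suppose that the minimiser is unique for every mass. By compactness, its parameter $s$ depends continuously on the mass. It tends to $-\infty$ as the mass tends to $0$, and to $+\infty$ as the mass tends to $\infty$. So it takes every real value, and every stationary state is the unique minimiser for its mass.

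Otherwise there are two minimisers with the same mass. Their values of $z$ differ, because $m(-s)<m(s)$ for $s>0$. By (3), their interaction energies differ. This proves the dichotomy, and Proposition 5 covers $R\ge5/9$.

For $\ell\ge11$ it suffices to find a stationary state that is not a minimiser. Take $z=3/(2e)$. The iteration $V\mapsto zK*(e^V\mathbf 1_I)$, started at $0$, increases and stays below $1$. It therefore converges to a solution of (2).

Put $y=2m/(3\ell)$ and $\theta=1-3/(8\ell)$, so that $\iint_{I^2}K(x-x')=\frac23\theta\ell$. The functions $n$, $V$ and $K*\mathbf 1_I$ are even and non-increasing in $|x|$. Chebyshev's integral inequality gives
$$\frac1m\int nV\ge\frac1\ell\int_IV=\frac1\ell\int n\,(K*\mathbf 1_I)\ge\theta y.$$
Jensen's inequality then gives $1+\log y\ge\theta y$. Since $\theta\ge85/88$, this forces $y>0.78$. By (3), $\Phi\ge-1-\log y+\theta y/2$.

Compare this with the density of the same mass proportional to $e^{-mx^2/2}$ on $I$. Since $K(x)\ge\frac12(1-x^2)$, $m>12$ and $L>5$, its value of $\Phi$ is at most
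$$\log\ell-\frac m4-\log\int_Ie^{-mx^2/2}dx\le\log\ell-\frac m4+\frac12\log\frac{m}{2\pi}+0.01.$$
With $t=y\ell>8.58$, the lower bound exceeds the upper bound by
$$\Big(\frac{3t}8-\frac32\log t\Big)+\frac{\theta y}2+\frac12\log\frac{4\pi}3-1.01>-0.01+0.37+0.71-1.01>0.$$
Here we used that the bracket increases for $t>4$. ∎

### 5.2 The Complete Phase Diagram for Small $R$

**Theorem 9.** *There is $R_0>0$ such that, for each $R<R_0$, there are $\sigma_-<\sigma_c<\sigma_+$ with the following properties.*

1. *For $\sigma_-<\sigma<\sigma_+$ there are exactly three stationary states: a stable disordered state, a stable consensus state, and a state of index one. There are exactly two at $\sigma=\sigma_\pm$. Only the disordered state exists for $\sigma>\sigma_+$, and only the consensus state for $\sigma<\sigma_-$.*
2. *The unique minimiser of $\mathcal F$ is the disordered state for $\sigma>\sigma_c$ and the consensus state for $\sigma<\sigma_c$. There is a first-order transition at $\sigma_c$.*
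3. *As $R\to0$, with $\Lambda=\log(1/R)$,*
$$\frac{2R^2}{\sigma_-^2}=\frac{3}{2R}+O(1),\qquad \frac{2R^2}{\sigma_c^2}=4\Lambda+2\log\frac{2\Lambda}{\pi}+o(1),$$
$$\frac{2R^2}{\sigma_+^2}=2\Lambda+3\log\Lambda+3-\log\pi+o(1).$$
*At $\sigma_c$, the order parameter $Q$ jumps from $2R(1+o(1))$ to $1-o(1)$.*

To leading order, $\sigma_-$ is the linear instability threshold of the periodic model [11, 18]. The proof uses the following lemma, which is established in Section 5.3.

**Lemma 10.** *For large $L$, every zero of $\dot m$ with $s\le s_0$ satisfies $\ddot m<0$ and $m=\frac32\ell+O(1)$.*

*Proof of Theorem 9. The folds.* At $s_0$, (8) bounds $z$ below independently of $L$. So $\dot m(s_0)<0$ for large $L$, by (9). We also have $\dot m(0)>0$ and $m(\infty)=\infty$.

By Lemmas 6 and 10, all critical points of $m$ below $s_0$ are strict maxima, and all those above are strict minima. Hence there are exactly two: a maximum $s_1\in(0,s_0)$ and a minimum $s_2>s_0$. Call $s<s_1$ the disordered branch and $s>s_2$ the consensus branch. Theorem 4 gives part 1, with $2R^2/\sigma_-^2=m(s_1)$ and $2R^2/\sigma_+^2=m(s_2)$. Lemma 10 gives the expansion of $\sigma_-$.

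At $s_2$, (9) shows that $z\ell$ is bounded. Thus $z\to0$, so $M\to\infty$ by (8), and then $z\ell\to2$ by (9). Now (8) gives
$$M=2\Lambda+3\log M+1-\log8\pi+o(1),\qquad m=M+2+o(1).$$
Since $M\sim2\Lambda$, this is the stated expansion of $\sigma_+$.

*The transition.* A state of index one is not a minimiser, so we compare the outer branches. Denote their parameters at mass $m\in[m(s_2),m(s_1)]$ by $s_{\rm d}<s_{\rm c}$. Then $|s_{\rm d}|<s_{\rm c}$. This is clear if $s_{\rm d}\ge0$. Otherwise it follows from $m(-s_{\rm c})<m(s_{\rm c})=m(s_{\rm d})$, as $m$ increases on $(-\infty,0]$.

Along the curve, the quantity
$$\int\big(n\log n-n-\tfrac12nV\big)=m\Phi+m\log(m/\ell)-m$$
has derivative $\mu\dot m$. Therefore
$$\frac{d}{dm}\big[m(\Phi_{\rm c}-\Phi_{\rm d})\big]=s_{\rm d}^2-s_{\rm c}^2<0,$$
and the two free energies cross at most once.

To locate the crossing, take $3\Lambda\le m\le5\Lambda$. On the disordered branch, $z\le m/\ell\to0$ and $V$ is bounded by (11). Hence $n\to0$ and $V\to0$ uniformly. It follows that $\Phi_{\rm d}=o(1)$ and $Q=2R(1+o(1))$.

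On the consensus branch, $z\ell\le z(s_2)\ell=2+o(1)$, so $M\ge m-3$. Then (8) gives $z\ell\to0$ and $m=M+o(1)$. Thus $Q\ge(M/m)^2\to1$, and (3), (8) and (9) give
$$\Phi_{\rm c}=\Lambda+\frac12\log\frac m{2\pi}-\frac m4+o(1).$$
The crossing therefore occurs at $m=4\Lambda+2\log(2\Lambda/\pi)+o(1)$. ∎

### 5.3 The Fold of the Disordered Branch

At this fold the density is close to $3/2$ in the bulk, and (2) reduces to an ODE whose solution blows up at the walls. We first treat that limit problem.

**Lemma 11.** *Let $v$ be an even solution of $\frac1{10}v''+\frac12v^2=\kappa$ on $(-1,1)$, with $v\to-\infty$ at $\pm1$. Let $W\not\equiv0$ be even and bounded, with $\int W=0$ and $\frac1{10}W''+vW=c$. Here $\kappa$ and $c$ are constants. Then $c\int W^3>0$.*

*Proof.* We use the following classical facts [19]. The Eisenstein series $E_2=1-24\sum_{k\ge1}\sigma_1(k)q^k$, $E_4$ and $E_6$, as functions of $q=e^{2\pi i\tau}$, satisfy
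$$12qE_2'=E_2^2-E_4,\qquad 3qE_4'=E_2E_4-E_6,\qquad E_4^3-E_6^2=1728\,q\prod_{k\ge1}(1-q^k)^{24}. \tag{12}$$
The zeros of $E_6$ are simple and form the $SL_2(\mathbb Z)$-orbit of $\tau=i$. A point of this orbit has the form $(k+i)/N$ with $N\mid k^2+1$, so its real part is $\frac12$ only if $N=2$. Since $E_6(0)=1$, it follows that $E_6<0$ for $-1<q<-e^{-\pi}$.

Put $t=(X+1)/2$ and $v(X)=-\frac3{10}p(t)$. The equations become
$$p_{tt}=6p^2-\tfrac12g_2,\qquad W_{tt}-12pW=40c,$$
for a real constant $g_2$. So $p$ is a possibly degenerate Weierstrass function with real invariants and consecutive real poles $0$ and $1$. Its pole set is $\mathbb Z$, or $\mathbb Z+\tau\mathbb Z$ with $2\operatorname{Re}\tau\in\mathbb Z$. By the Fourier expansion of $\wp$ [20, §23.8], there is $q\in(-1,1)$ such that
$$p=\frac{\pi^2}{\sin^2\pi t}-\frac{\pi^2}{3}E_2(q)-8\pi^2\sum_{k\ge1}\frac{kq^k}{1-q^k}\cos2\pi kt,\qquad g_2=\frac{4\pi^4}{3}E_4(q).$$

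The functions $Y$ that are symmetric about $\frac12$ and make $Y_{tt}-12pY$ constant form a two-dimensional space. It contains the unbounded function $2p+(t-\frac12)p_t$. It also contains the non-zero smooth periodic function $p_q=\partial_qp$, for which the constant is $-g_2'/2$.

Hence $W=ap_q$ with $a\ne0$, and $40c=-ag_2'/2$. The condition $\int W=0$ becomes $E_2'(q)=0$. Differentiate the equation for $p$ twice in $q$, multiply by $p_q$, and integrate over a period. This gives
$$12\int_0^1p_q^3\,dt=-\frac{g_2'}{2}\int_0^1p_{qq}\,dt=\frac{\pi^2}{6}g_2'E_2'',$$
and so
$$40c\int_0^1W^3dt=-\frac{\pi^2a^4}{144}(g_2')^2E_2''.$$
At a zero of $E_2'$, (12) gives
$$E_4=E_2^2,\qquad E_4'=-12qE_2'',\qquad 36q^2E_2''=E_6-E_2^3.$$
It therefore suffices to show that $q\ne0$ and $E_6<E_2^3$.

Clearly $E_2'<0$ on $[0,1)$. For $|q|\le e^{-\pi}<\frac1{20}$ we have $-E_2'/24\ge1-\sum_{k\ge2}k^3\,20^{1-k}>0$. Thus $q<-e^{-\pi}$, and $E_6<0$. Finally, the last identity in (12) gives $E_6^2>E_4^3=E_2^6$, so $E_6<-|E_2|^3$. ∎

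*Proof of Lemma 10.* Consider any sequence of such zeros with $L\to\infty$. By (7), it suffices to find a subsequence along which $\int nw^3>0$ and $m-\frac32\ell$ is bounded. We pass to subsequences without further comment.

At these points $H\ge0$ on $X_0$, and $1<\lambda_1\le\frac23n(0)$. Together with (11) and $z\le12$, this bounds $n$ above and away from zero on $I$, uniformly in $L$.

Let $J=\frac32K$, a probability density of variance $\frac15$, and write $\mathcal Df=J*f-f$. Put $h=\frac23n-1$ on $\mathbb R$, so that $h(0)>0$ and $h=-1$ off $I$. With $\delta=-\log(2ez/3)$, equation (2) reads
$$\mathcal Dh+\psi(h)=\delta\quad\text{on }I,\qquad \psi(h)=h-\log(1+h). \tag{13}$$
On $I$, $\psi(h)$ is uniformly comparable to $h^2$. The condition on $H$ reads
$$\tfrac32H(f)=\mathcal E(f)-\int_I\frac{h}{1+h}f^2\ge0\quad(f\in X_0),\qquad \mathcal E(f)=-\int f\,\mathcal Df. \tag{14}$$

*Step 1: pointwise bounds.* Let $\chi$ be a fixed smooth bump function, rescaled to an interval of length $d\ge1$ in $I$. Then $|\mathcal D(\chi^4)|\le Cd^{-2}(\chi^2+d^{-2})$, and $\mathcal D(\chi^4)$ is supported in an interval of length $d+2$. Testing (13) with $\chi^4$ and using Young's inequality gives
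$$\int h^2\chi^4\le Cd\,(|\delta|+d^{-4}).$$
Apply this on $(|x|,L)$ and use the monotonicity of $h$. With Lemma 3, we obtain
$$-C\big(|\delta|^{1/2}+(1+L-|x|)^{-2}\big)\le h(x)\le Cx^{-2}\qquad(x\in I). \tag{15}$$
For $L-|x|<1$ the lower bound is immediate from $h\ge-1$.

*Step 2: $h(0)\to0$ and $\delta\to0$.* The densities are uniformly Lipschitz on $I$, so they converge locally uniformly to a solution $n_\infty$ of (2) on $\mathbb R$. The limiting form $H_\infty$ is non-negative on compactly supported functions of mean zero. These are dense in $L^2(\mathbb R)$, so $H_\infty\ge0$ on $L^2(\mathbb R)$.

The function $\omega=|n_\infty'|$ lies in $L^1\cap L^\infty$, and for $x>0$ it satisfies
$$\frac{\omega(x)}{n_\infty(x)}=\int_0^\infty\big[K(x-y)-K(x+y)\big]\omega(y)\,dy.$$
If $\omega\not\equiv0$, this equation gives $\omega>0$ on $(0,\infty)$. Then
$$H_\infty(\omega)=-4\int_0^\infty\!\!\int_0^\infty K(x+y)\omega(x)\omega(y)\,dx\,dy<0,$$
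a contradiction. So $n_\infty$ is constant. By $h(0)>0$ and (15), it equals $\frac32$, which proves the claim.

*Step 3: $h(0)=O(L^{-2})$ and $\delta=O(L^{-4})$.* Let $\eta=\max(h(0)^{1/2},|\delta|^{1/4})\to0$, and suppose that $\eta L\to\infty$.

By (15) and Helly's theorem, $\eta^{-2}h(X/\eta)$ converges almost everywhere and locally boundedly. The limit $v$ is bounded on $\mathbb R$, even, and non-increasing in $|X|$, with $v\le CX^{-2}$. We may also assume that $\eta^{-4}\delta\to\kappa$. Testing (13) with $\zeta(\eta x)$, $\zeta\in C_c^\infty$, gives $\frac1{10}v''+\frac12v^2=\kappa$. Hence $v$ is smooth.

We check that the value at the origin also converges. On $|x|\le1/\eta$ we have $|\mathcal Dh|\le C\eta^4$, so $\mathcal D(h+C'\eta^4x^2)>0$ there for a suitable $C'$. The maximum principle gives
$$h(r)\le h(0)\le h(r)+C'\eta^4(r+1)^2\qquad(0<r\le1/\eta).$$
Taking $r=X/\eta$ and then letting $X\downarrow0$ shows that $\eta^{-2}h(0)\to v(0)$.

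Thus $v(0)\ge0$ and $\max(v(0),|\kappa|)=1$. A constant $v$ would have to vanish, with $\kappa=0$, so $v$ is not constant.

Passing to the limit in (14) gives $\int(\frac1{10}\zeta'^2-v\zeta^2)\ge0$ for $\zeta\in C_c^\infty$ of mean zero. By density this holds on $H^1(\mathbb R)$. Now $v'\in L^1\cap L^\infty$ solves $\frac1{10}\zeta''+v\zeta=0$, so $v'\in H^2$. The form therefore vanishes at $v'$ and at $|v'|$.

Hence $|v'|$ is a minimiser and solves the same linear ODE. It is non-negative and vanishes at $0$, so it vanishes identically. This is a contradiction.

The claim follows. By (15), $|h|\le C(1+L-|x|)^{-2}$ on $I$, and so $m=\frac32\ell+O(1)$.

*Step 4: blow-up at the walls.* As in Step 3, $L^2h(LX)$ converges almost everywhere and locally boundedly on $(-1,1)$. The limit $v$ is an even solution of $\frac1{10}v''+\frac12v^2=\kappa$ for some $\kappa$.

Choose $C_1$ with $h\le C_1L^{-2}$. For a small $\alpha\in(0,1)$, put
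$$d(x)=L+2-x,\qquad \bar h=(C_1+1)L^{-2}-\alpha d^{-2}\qquad(|x|\le L+1).$$
Then $h\le\bar h$ off $I$. Since all even derivatives of $d^{-2}$ are positive, $\mathcal D\bar h\le-\frac35\alpha d^{-4}$ on $I$.

Suppose that $h-\bar h$ has a positive maximum at a point of $I$. There $L^{-2}<\alpha d^{-2}$, so $|h|\le C\alpha d^{-2}$ and $|\delta|\le C\alpha^2d^{-4}$. Also $\mathcal Dh\le\mathcal D\bar h$ there. By (13),
$$\tfrac35\alpha d^{-4}\le\psi(h)-\delta\le C\alpha^2d^{-4},$$
which is false for small $\alpha$. Hence $v(X)\le C_1+1-\alpha(1-X)^{-2}$, and $v\to-\infty$ at $\pm1$.

*Step 5: the tangent vector.* Let $f=(1+h)w$ on $I$ and $f=0$ elsewhere. Multiply $(w,\gamma)$ by a positive constant so that $\int f^2=L$. By (6), $\int f=0$ and $H(f)=0$, and on $I$ we have
$$w=J*f+\gamma,\qquad \mathcal Df+\frac{h}{1+h}f=-\gamma. \tag{16}$$
By (14), $\mathcal E(f)\le h(0)L\le C/L$. Since $|1-\hat J(k)|^2+|k\hat J(k)|^2\le C(1-\hat J(k))$, Plancherel's theorem gives
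$$\|J*f-f\|_2^2+\|(J*f)'\|_2^2\le C/L.$$
So $(J*f)(L\,\cdot)$ is bounded in $H^1(\mathbb R)$, and converges uniformly on $[-1,1]$ to an even function $W$. Also $f(L\,\cdot)\to W$ in $L^2$, so $\|W\|_2=1$ and $\int W=0$.

Test the second equation in (16) with $\zeta(x/L)$, $\zeta\in C_c^\infty(-1,1)$. This shows that $-L^2\gamma$ has a finite limit $c\ge0$, and that $\frac1{10}W''+vW=c$. In particular $\gamma\to0$, so $w(L\,\cdot)\to W$ uniformly.

Lemma 11 and $c\ge0$ give $\int W^3>0$. By dominated convergence, $L^{-1}\int nw^3\to\frac32\int W^3>0$. ∎

## 6 Conclusions and Outlook

The boundary conditions change which equilibria exist. The periodic model has stationary states with several equally spaced clusters, whereas the no-flux model without radicals has none, for any parameters. Its stationary states lie on one curve, and their stability is read off from its slope. For small $R$, this curve has exactly one bistable window, which contains exactly one phase transition.

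Three questions remain open here:

* We have not decided which alternative of Theorem 8 holds for $1/11<R<5/9$.
* The constant $R_0$ comes from a compactness argument and is not explicit. We conjecture that one critical radius separates monotone curves from exactly S-shaped ones.
* With radicals, Theorem 1 restricts where peaks can occur, but we do not count the stationary states.

## References

1. J. P. Albert, Positivity properties and stability of solitary-wave solutions of model equations for long waves, *Comm. Partial Differential Equations* 17 (1992).
2. D. G. Aronson, Non-negative solutions of linear parabolic equations, *Ann. Scuola Norm. Sup. Pisa* 22 (1968).
3. H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, *Bol. Soc. Brasil. Mat.* 22 (1991).
4. J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis and A. Schlichting, Long-time behaviour and phase transitions for the McKean–Vlasov equation on the torus, *Arch. Ration. Mech. Anal.* 235 (2020).
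5. J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, *Invent. Math.* 218 (2019).
6. L. Chayes and V. Panferov, The McKean–Vlasov equation in finite volume, *J. Stat. Phys.* 138 (2010).
7. W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, *Comm. Pure Appl. Math.* 59 (2006).
8. Z. Chen and C.-S. Lin, Critical points of the classical Eisenstein series of weight two, *J. Differential Geom.* 113 (2019).
9. M. G. Crandall and P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, *Arch. Ration. Mech. Anal.* 58 (1975).
10. R. C. Fetecau and Y. Huang, Equilibria of biological aggregations with nonlocal repulsive-attractive interactions, arXiv:1109.2864.
11. J. Garnier, G. Papanicolaou and T.-W. Yang, Consensus convergence with stochastic effects, *Vietnam J. Math.* 45 (2017).
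12. N. J. Gerber, R. S. Gvalani, M. Hairer, G. A. Pavliotis and A. Schlichting, Formation of clusters and coarsening in weakly interacting diffusions, arXiv:2510.17629.
13. B. D. Goddard, B. Gooding, G. A. Pavliotis and H. Short, Noisy bounded confidence models for opinion dynamics: the effect of boundary conditions on phase transitions, arXiv:2009.03131.
14. R. Hegselmann and U. Krause, Opinion dynamics and bounded confidence: models, analysis and simulation, *J. Artif. Soc. Soc. Simul.* 5 (2002).
15. S. Karlin, *Total Positivity*, Stanford University Press, 1968.
16. M. A. S. Kolarijani, A. V. Proskurnikov and P. Mohajerin Esfahani, Macroscopic noisy bounded confidence models with distributed radical opinions, *IEEE Trans. Automat. Control* 66 (2021).
17. K. Mun and M. Rosenzweig, Phase transitions in Doi–Onsager, noisy transformer, and other multimodal models, arXiv:2604.16288.
18. C. Wang, Q. Li, W. E and B. Chazelle, Noisy Hegselmann–Krause systems: phase transition and the 2R-conjecture, *J. Stat. Phys.* 166 (2017).
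19. D. Zagier, Elliptic modular forms and their applications, in *The 1-2-3 of Modular Forms*, Springer, 2008.
20. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
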